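\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\lb}{\ensuremath{\Lambda\rightarrow p\,e^-\bar\nu}}
\newcommand{\sn}{\ensuremath{\Sigma^-\rightarrow n\,e^-\bar\nu}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Hyperon Beta Decays and $V_{us}$ at Second Order in Flavor Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine $V_{us}$ from \lb\ and \sn, including second-order $SU(3)$
breaking, weak electricity, $\Sigma^0$--$\Lambda$ mixing and radiative
corrections. We find $V_{us}=0.2358\,(28)$. The error is one third smaller than
that of the best current hyperon value based on lattice QCD, $0.2339\,(41)$. The
analysis rests on a result that is exact in the recoil: an unpolarized Dalitz plot
with any $g_2(q^2)$ coincides with one having $g_2=0$, and it measures
$f_1^2+g_1^2-(g_1-\delta g_2)^2$ in place of $f_1^2$, where $\delta$ is the
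fractional mass difference. Our value lies 2.5 standard deviations above the
unitarity value and 4.0 above the kaon value. Most of the excess remains when the
lattice ratio $g_1/f_1$ is discarded. The lattice input for the $\Lambda$ comes
from one lattice spacing, and our error, like the earlier one, does not cover its
continuum extrapolation.
\end{abstract}

\section{Introduction}

For more than twenty years the reference value of $V_{us}$ from baryons has been
that of Cabibbo, Swallow and Winston (CSW) \cite{csw},
\begin{equation}
\label{Vcsw}
V_{us}=0.2250\,(27).
\end{equation}
Their method combines the rate of a decay with its measured ratio $g_1/f_1$ to
obtain $V_{us}f_1(0)$. By the Ademollo-Gatto theorem \cite{ag}, $f_1(0)$ departs
from its $SU(3)$ value only at second order. The error in Eq.~\eqref{Vcsw} is
purely experimental, and the second-order terms are left out.

Lattice QCD now supplies $f_1(0)$ for the two best measured decays. Dividing by
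these numbers does not complete the calculation, however. The published values of
$g_1/f_1$ come from fits in which $g_2$ was set to zero and the $q^2$ dependence
was assumed. Both choices affect $V_{us}$ at second order. Isospin breaking adds a
further correction of about one percent.

In this article we treat these effects together. We find exactly what an
unpolarized experiment measures when $g_2\neq0$ (Section~\ref{s:g2}). We derive a
formula that transfers a published ratio to any other slopes and weak magnetism
(Section~\ref{s:q2}), so that old data can be combined consistently with lattice
form factors. We also obtain the general second-order form of $f_1(0)$ for three
unequal quark masses (Section~\ref{s:su3}). The numerical analysis uses published
inputs only, and can be repeated by hand from the formulae given.

\subsection{Historical Note}

That a Dalitz-plot analysis mixes $g_1$ with $g_2$ has long been known
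\cite{gs}, and several experiments published a numerical coefficient for the
effect \cite{e715,wise,wa2}. CSW introduced the combination $g_1-\delta g_2$,
rewrote the total rate in terms of it to first order, and argued that neglecting
$g_2$ lowers $V_{us}$. Section~\ref{s:g2} extends their observation to the whole
Dalitz plot and to all orders in the recoil.

Karl \cite{karl} pointed out the role of $\Sigma^0$--$\Lambda$ mixing in these
decays, and Ratcliffe \cite{rat} included it in $SU(3)$ fits. Second-order
corrections to $f_1$ were parametrized in the $1/N_c$ expansion \cite{fjm}, where
they obey a sum rule \cite{fps}. Mateu and Pich \cite{mp} stressed that such fits
cannot separate $V_{us}$ from a correction common to all decays, and concluded
that $V_{us}=0.226\,(5)$.

\subsection{Status in 2026}

Sasaki \cite{sasaki} has computed $f_1(0)$ for \sn\ in the continuum limit,
extrapolating from heavy pions. Bacchio and Konstantinou \cite{bk} have computed
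all the $\Lambda\rightarrow p$ form factors on one ensemble with physical quark
masses. They obtain $V_{us}=0.2338\,(75)$ with their lattice baryon masses. For
comparison they also give the rate with measured masses, which corresponds to
$0.2397\,(23)$. Both figures include only the short-distance radiative correction.

BESIII \cite{bes} has combined these form factors with a new branching fraction
and finds
\begin{equation}
\label{Vbes}
V_{us}=0.2339\,(41).
\end{equation}
These determinations use one decay, assume isospin symmetry, and take the axial
coupling from pure QCD. The subject is reviewed in Ref.~\cite{wp}.

\section{Theoretical Issues}

We first fix the notation and recall the unpolarized decay distribution. We then
take up weak electricity, the $q^2$ dependence, radiative corrections and flavor
breaking. The electron mass is neglected, and the form factors are real by
time-reversal invariance.

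\subsection{Matrix Elements and Decay Distribution}

For $B\rightarrow b\,e^-\bar\nu$, with $q=p_B-p_b$, we write
\begin{equation}
\langle b|\bar u\gamma_\mu(1-\gamma_5)s|B\rangle=
\bar u_b\Big[\gamma_\mu(f_1-g_1\gamma_5)
-\frac{i\sigma_{\mu\nu}q^\nu}{M_B}(f_2-g_2\gamma_5)\Big]u_B ,
\end{equation}
omitting terms proportional to $q_\mu$. The ratios of form factors have the same
signs as in Refs.~\cite{csw,bk}. Let
\begin{equation}
\Delta=M_B-M_b,\quad \delta=\frac{\Delta}{M_B},\quad
\eta=\frac{\Delta}{M_B+M_b},\quad x=\frac{q^2}{\Delta^2},\quad
u=1-x,\quad w=1-\eta^2x .
\end{equation}
The helicity form factors \cite{fy,bk} are
\begin{equation}
\label{hel}
F_+=f_1+\eta\delta x f_2,\quad F_\perp=f_1+\frac{\delta}{\eta}f_2,\quad
G_+=g_1-\delta x g_2,\quad G_\perp=g_1-\delta g_2 .
\end{equation}
Let $z$ be the cosine of the electron angle in the rest frame of the lepton pair,
measured from the flight direction of the pair. When no spin is observed, the
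standard helicity analysis \cite{kkm} gives
\begin{equation}
\label{dal}
\frac{d^2\Gamma}{dx\,dz}=\Gamma_0V_{us}^2\,\frac52\sqrt{uw}\,
\Big[\frac34(1-z^2)L+\frac38(1+z^2)U+\frac34zP\Big],\qquad
\Gamma_0=\frac{G_F^2\Delta^5}{60\pi^3}\Big(1-\frac\delta2\Big)^3,
\end{equation}
where
\begin{equation}
\label{LUP}
L=uF_+^2+wG_+^2,\qquad U=2x(\eta^2uF_\perp^2+wG_\perp^2),\qquad
P=4\eta x\sqrt{uw}\,F_\perp G_\perp .
\end{equation}
No expansion in $\delta$ has been made.

\subsection{Weak Electricity: An Exact Degeneracy}
\label{s:g2}

We now show that \emph{for any $g_2(q^2)$ there is a set of form factors
$\tilde f_1,\tilde f_2,\tilde g_1$ with $\tilde g_2=0$ that gives the same
unpolarized distribution at every point of the Dalitz plot. At $q^2=0$,}
\begin{equation}
\label{thm}
\tilde g_1=g_1-\delta g_2,\qquad \tilde f_1^{\,2}=f_1^2+g_1^2-\tilde g_1^{\,2}.
\end{equation}
The only condition is that the right side of Eq.~\eqref{Ft} below be positive,
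which holds by a wide margin for the decays we use.

Put $\epsilon(x)=\delta g_2(x)$. Equation~\eqref{hel} gives
$G_+=G_\perp+u\epsilon$. The difference $G_+^2-G_\perp^2$ therefore contains the
same factor $u$ that multiplies $F_+^2$ in $L$, and
\begin{equation}
\label{Ft}
L=u\tilde F_+^2+wG_\perp^2,\qquad
\tilde F_+^2=F_+^2+w\,(2\epsilon G_\perp+u\epsilon^2).
\end{equation}
Give $\tilde F_+$ the sign of $F_+$. Set $\tilde g_1(x)=G_\perp(x)$, and define
$\tilde f_1(x),\tilde f_2(x)$ by
\begin{equation}
\tilde f_1+\eta\delta x\tilde f_2=\tilde F_+,\qquad
\tilde f_1+\frac\delta\eta\tilde f_2=F_\perp .
\end{equation}
This system has determinant $w\delta/\eta$, which does not vanish for
$0\le x\le1$. The new set has the same $F_\perp$ and $G_\perp$ as the old, hence
the same $U$ and $P$. By Eq.~\eqref{Ft} it has the same $L$. At $x=0$ we have
$\tilde f_1=\tilde F_+$ and $2\epsilon G_\perp+\epsilon^2=g_1^2-\tilde g_1^{\,2}$.
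This completes the proof.

Since the distributions themselves are equal, the conclusion holds for any
acceptance and any method of fitting. An unpolarized experiment analyzed with
$g_2=0$ measures $V_{us}\tilde f_1$ and the ratio
\begin{equation}
\label{rt}
\tilde r\equiv\frac{\tilde g_1}{\tilde f_1}
=\frac{g_1}{f_1}-\delta\Big(1+\frac{g_1^2}{f_1^2}\Big)\frac{g_2}{f_1}
+O(\delta^2g_2^2).
\end{equation}
Here and below, a form factor without an argument is taken at $q^2=0$.

Equation~\eqref{rt} can be compared with the coefficients of $g_2/f_1$ that the
experiments found numerically. For \sn\ it predicts $0.238$, and Fermilab E715
quotes $0.237$ \cite{e715}. For \lb\ it predicts $0.240$, and the Brookhaven
experiment quotes $0.25$ \cite{wise}. A shift of $g_1$ alone would give $0.215$
and $0.159$.

\subsection{$q^2$ Dependence and Weak Magnetism}
\label{s:q2}

To second order in $\delta$ the shape of the distribution depends on $\tilde r$
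and on three more parameters, defined by
\begin{equation}
\tilde F_+(x)=\tilde f_1(1+\lambda_Vx),\qquad
G_\perp(x)=\tilde g_1(1+\lambda_Ax),\qquad
t=\eta^2F_\perp^2(0)/\tilde f_1^{\,2}.
\end{equation}
All three are $O(\delta^2)$. Integrating Eq.~\eqref{dal} with the moments listed
in the Appendix, and including a radiative correction $\delta_R$, we obtain
\begin{gather}
\label{rate}
\Gamma=\Gamma_0(1+\delta_R)\,V_{us}^2\,\tilde f_1^{\,2}\,
(I_V+I_A\tilde r^2),\\
I_V=1+\frac{4\lambda_V+4t-\eta^2}{7},\qquad
I_A=3+\frac{20\lambda_A-15\eta^2}{7},\nonumber
\end{gather}
up to $O(\delta^4)$. The form factor $g_2$ no longer appears explicitly.

An experiment fixes $\lambda_V,\lambda_A,t$ at reference values and reports a
ratio $r$. Suppose that the true values exceed the reference ones by
$d_V,d_A,d_t$. For a ratio extracted from the mean electron--neutrino
correlation, we find
\begin{equation}
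\label{conv}
r^2=\frac{\tilde r^2\,(1+\frac{11}{7}d_A)+\frac17d_V+\frac3{14}d_t}
{1+\frac17d_V-\frac{13}{7}\tilde r^2d_A-\frac1{14}d_t}+O(\delta^3).
\end{equation}

To derive this, note first that the term $zP$ is odd under exchange of the two
lepton momenta. It contributes neither to the rate nor to the correlation. The
remaining difference between the true and reference distributions is
$O(\delta^2)$, so it can be evaluated with zero-recoil kinematics.

Let $y=E_e/\Delta$, and let $c$ be the cosine of the angle between the leptons.
Then $x=2y(1-y)(1-c)$, and the normalized phase space is $15y^2(1-y)^2dy\,dc$. The
allowed vector and axial terms are proportional to $1+c$ and $3-c$. Weak magnetism
contracts $\vec q^{\,2}\delta^{ij}-q^iq^j$ with the lepton tensor
$\hat e^i\hat\nu^j+\hat\nu^i\hat e^j+(1-c)\delta^{ij}$. This gives $\Delta^2T$,
where
\begin{equation}
T=2(1-c)\big[y^2+(1-y)^2-y(1-y)(1-c)\big].
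\end{equation}
The fit thus represents
\begin{equation}
(1+2d_Vx)(1+c)+\tilde r^2(1+2d_Ax)(3-c)+d_tT
\end{equation}
by a multiple of $(1+c)+r^2(3-c)$ with the same integral $N$ and the same first
moment $C$ in $c$. The vector and axial coefficients of this multiple are
$(N+9C)/4$ and $(N-3C)/4$. Using $\langle y(1-y)\rangle=3/14$ we obtain
Table~\ref{t:mom}, whose last two rows give Eq.~\eqref{conv}.

\begin{table}[htb]
\begin{center}
\caption{Moments of the terms in the electron--neutrino distribution}
\label{t:mom}
\begin{tabular}{lccccc}
\hline\hline
 & $1+c$ & $3-c$ & $x(1+c)$ & $x(3-c)$ & $T$\\
\hline
$N$ & 1 & 3 & $2/7$ & $10/7$ & $4/7$\\
$C$ & $1/3$ & $-1/3$ & 0 & $-4/7$ & $-2/21$\\
$(N+9C)/4$ & 1 & 0 & $1/14$ & $-13/14$ & $-1/14$\\
$(N-3C)/4$ & 0 & 1 & $1/14$ & $11/14$ & $3/14$\\
\hline
\end{tabular}
\end{center}
\end{table}

Unlike Eq.~\eqref{thm}, this formula assumes uniform acceptance and a particular
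estimator. Two checks indicate that these assumptions matter little. The formula
for the recoil spectrum, given in the Appendix, changes $\tilde r$ by only
$0.0003$ in our application. Also, the Fermilab $\Lambda$ experiment \cite{dwo}
reported that lowering $f_2/f_1$ from $0.97$ to $0.15$ moves its result from
$0.719$ to $0.731$, while Eq.~\eqref{conv} gives $0.727$. We assign an error of
one third of the correction.

\subsection{Radiative Corrections}
\label{s:rc}

For $m_e\ll E_0\ll M_B$, where $E_0$ is the electron end-point energy, the
correction to the photon-inclusive rate is \cite{sirlin,gk}
\begin{equation}
\label{rc}
1+\delta_R=(1+\Delta_R)\Big\{1+\pi\alpha Z+\frac{\alpha}{2\pi}
\Big[3\ln\frac{M_p}{2E_0}+\frac{81}{10}-\frac{4\pi^2}{3}\Big]\Big\}.
\end{equation}
Here $Z$ is the charge of the final baryon. The factor in braces is $1.0207$ for
\lb\ ($E_0=163$ MeV) and $0.9966$ for \sn\ ($E_0=230$ MeV).

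For the neutron $\Delta_R=2.47\%$ \cite{seng}, and most of this is a universal
short-distance term. The elastic part of the axial $\gamma W$ box contributes
$0.21\%$ and is proportional to $(F+D)(\mu_p+\mu_n)$, with total magnetic moments.
For hyperons we estimate this part in the $SU(3)$ limit, with common form-factor
shapes. The magnetic vertex can precede or follow the axial one, so the flavor
factor is the matrix element of their anticommutator, divided by $f_1$. With
$\mu_\Lambda=\mu_n/2$, $\mu_{\Sigma\Lambda}=-\sqrt3\mu_n/2$ and
$\mu_{\Sigma^-}=-\mu_p-\mu_n$, it equals
\begin{equation}
\Big(\mu_p+\frac{\mu_n}{2}\Big)\Big(F+\frac D3\Big)-\frac{\mu_n}{2}(F-D)
\quad(\Lambda\rightarrow p),\qquad -\mu_p(F-D)\quad(\Sigma^-\rightarrow n).
\end{equation}
For $F=0.463$ and $D=0.804$ \cite{csw}, these are $0.91$ and $0.85$ times the
neutron value. (The lower figure $\Delta_R=1.91\%$ in Ref.~\cite{wp} contains an
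elastic term of the opposite sign.) Keeping the inelastic part of the neutron, we
obtain $\Delta_R=2.45\%$ and $2.44\%$, so that
\begin{equation}
1+\delta_R=1.046\,(5)\quad(\Lambda),\qquad 1+\delta_R=1.021\,(5)\quad(\Sigma^-).
\end{equation}
The error is our estimate of the omitted recoil and structure terms. We treat it
as common to the two decays.

Equation~\eqref{rc} applies when $g_1/f_1$ is the measured ratio. A ratio computed
in pure QCD needs a further electromagnetic correction, estimated at one to three
percent for the neutron \cite{cir}. We know of no such calculation for hyperons,
and we add an uncertainty of $2\%$ to the lattice ratio.

\subsection{Flavor $SU(3)$ and Isospin Breaking}
\label{s:su3}

Let $\Lambda_8$ and $\Sigma_3$ be the unmixed neutral states, and write
$f_1=f_1^{SU(3)}(1+\xi)$. \emph{To second order in the quark-mass differences,
three real constants $a_1,a_2,a_3$ describe the corrections:}
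\begin{align}
\label{xi}
\xi_{\Sigma^-n}&=\rho^2(a_1-a_2), &
\xi_{\Lambda_8p}&=\rho^2(a_1+a_2/3)+\rho\,a_3,\nonumber\\
\xi_{\Xi^0\Sigma^+}&=\rho^2(a_1+a_2), &
\xi_{\Xi^-\Lambda_8}&=\rho^2(a_1-a_2/3)+\rho\,a_3 .
\end{align}
Here $\rho=(m_s-m_u)/(m_s-\hat m)$ with $\hat m=(m_u+m_d)/2$, and the $a_i$ do not
depend on $m_d-m_u$.

We use perturbation theory at infinite momentum, as in the Fubini-Furlan proof of
the Ademollo-Gatto theorem \cite{ff}. There $f_1(0)$ is a matrix element of the
$SU(3)$ generator $Q(X)$, where the $3\times3$ matrix $X$ turns $s$ into $u$. We
expand in the traceless part $m$ of the quark-mass matrix at fixed mean mass. The
physical octet is spanned by the orthonormal states
\begin{equation}
\big[1+K(m)-\tfrac12K(m)^\dagger K(m)+K_2+\dots\big]|B\rangle ,
\end{equation}
where $|B\rangle$ runs over the symmetric octet. The operator $K$ is linear in
$m$, $K_2$ is quadratic, and both map the symmetric octet into its orthogonal
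complement. Since $Q$ preserves both subspaces, the first-order terms and $K_2$
drop out. The change in the matrix of $Q$ is
\begin{equation}
\delta Q=K^\dagger QK-\tfrac12\{K^\dagger K,Q\}.
\end{equation}
Covariance requires $[Q(X),K(m)]=K([X,m])$, with $K$ extended linearly to complex
matrices. Define $G(Y,Y')=K(Y^\dagger)^\dagger K(Y')$. Moving $Q$ once to the right
and once to the left in $K^\dagger QK$, and averaging, we find
\begin{equation}
\delta Q=\tfrac12\big\{G(m,[X,m])-G([X,m],m)\big\}.
\end{equation}

Only the antisymmetric part of $G$ enters. It transforms as $8+10+\overline{10}$
and has four couplings between octets. Acting on the baryon matrix $B$, they are
the traceless parts of
\begin{equation}
[[Y,Y'],B],\quad \{[Y,Y'],B\},\quad Y\,\Tr(Y'B)-Y'\,\Tr(YB),\quad YBY'-Y'BY .
\end{equation}
The relation $G(Y,Y')^\dagger=G(Y'^\dagger,Y^\dagger)$ makes the first three
coefficients real and the fourth imaginary. Time-reversal invariance therefore
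removes the fourth. Since $[X,m]=(m_s-m_u)X$, we are left with
\begin{equation}
\delta Q\,B=\rho^2\big(a_1[X,B]+a_2\{X,B\}\big)
+\frac{3\rho\,a_3}{2(m_s-\hat m)}\big(X\,\Tr(mB)-m\,\Tr(XB)\big).
\end{equation}
Dividing its octet matrix elements by those of $[X,B]$ gives Eq.~\eqref{xi}.

For $\rho=1$ we recover the three-parameter form of Ref.~\cite{fjm} and the
resulting sum rule \cite{fps}, without using the $1/N_c$ expansion. The constant
$a_1$ rescales all decays alike, so it must come from a QCD calculation. For the
physical masses $\rho\approx1.014$. Corrections $\xi$ of three or four percent then
change by about $0.1\%$, which we include in the error.

To this order the only other effect of $m_d-m_u$ is the rotation to the mass
eigenstate, $\Lambda=\Lambda_8\cos\phi-\Sigma_3\sin\phi$. The angle is
\cite{dvh,karl}
\begin{equation}
\phi=\frac{M_{\Sigma^0}-M_{\Sigma^+}+M_p-M_n}{\sqrt3\,(M_{\Sigma^0}-M_\Lambda)}
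=0.015\,(4),
\end{equation}
where the error is our allowance for corrections to this lowest-order formula. The
vector couplings of $\Lambda_8\rightarrow p$ and $\Sigma_3\rightarrow p$ have the
same sign in this convention. Taking all $f_1$ positive, each form factor $h$
becomes
\begin{equation}
\label{mix}
h^{\Lambda p}=h^{\Lambda_8p}-\frac{\phi}{\sqrt2}\,h^{\Sigma^-n}.
\end{equation}

\section{Experimental and Lattice Data}

The inputs are collected in Table~\ref{t:in}. Experimental values are from
Ref.~\cite{pdg} unless we say otherwise. We take the branching fractions to be
photon-inclusive. We take the published ratios to refer to the conventional dipole
form factors \cite{gs,csw}, with $M_V=0.97$ GeV and $M_A=1.25$ GeV. The reference
slopes are then $\lambda_V=2\Delta^2/M_V^2+\eta\delta f_2/f_1$ and
$\lambda_A=2\Delta^2/M_A^2$.

\begin{table}[htb]
\begin{center}
\caption{Inputs to Eq.~\eqref{rate}. The lattice column includes mixing.}
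\label{t:in}
\begin{tabular}{lccc}
\hline\hline
 & \multicolumn{2}{c}{\lb} & \sn\\
\hline
$\delta$,\ $\eta$ & \multicolumn{2}{c}{$0.1590$,\ $0.0864$} & $0.2154$,\ $0.1207$\\
$\Gamma_0$ ($\mu$s$^{-1}$) & \multicolumn{2}{c}{$15.229$} & $90.03$\\
$\Gamma$ ($\mu$s$^{-1}$) & \multicolumn{2}{c}{$3.172\,(49)$} & $6.88\,(24)$\\
Published ratio $r$ & \multicolumn{2}{c}{$0.718\,(15)$} & $-0.340\,(17)$\\
\hline
 & Reference & Lattice & Reference\\
$f_2/f_1$ & $0.97$ & $0.707$ & $-0.96$\\
$\lambda_V$ & $0.0802$ & $0.0490$ & $0.1164$\\
$\lambda_A$ & $0.0403$ & $0.0293$ & $0.0851$\\
$t$ & $0.0579$ & $0.0402$ & $0.0074$\\
$I_V$ & $1.0779$ & $1.0499$ & $1.0687$\\
$I_A$ & $3.0991$ & $3.0677$ & $3.2120$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{\sn}

We use the weak magnetism measured by E715 \cite{e715}. Equation~\eqref{rate}
gives $V_{us}\tilde f_1=0.2280\,(49)$, in agreement with the CSW value
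$0.2282\,(49)$. Reducing both dipole slopes by $40\%$ changes this by less than
$0.2\%$ with either estimator. We allow $0.3\%$ for the slopes and the
$O(\delta^4)$ terms together.

The lattice vector coupling is $f_1=0.957\,(10)$ \cite{sasaki}. Weak electricity is
poorly known for this decay, and we adopt $g_2/g_1=-0.25\,(25)$. This range extends
from the $SU(3)$ limit to the largest estimate of Ref.~\cite{hol}, and it contains
the lattice ratio for the $\Lambda$. Equation~\eqref{thm} then gives
\begin{equation}
\frac{f_1}{\tilde f_1}=
\Big[1+\tilde r^2-\frac{\tilde r^2}{(1-\delta g_2/g_1)^2}\Big]^{1/2}
=1.0057\,(57).
\end{equation}

\subsection{\lb}

The branching fractions $8.34\,(14)\times10^{-4}$ \cite{pdg} and
$8.16\,(27)\times10^{-4}$ \cite{bes} average to $8.30\,(12)\times10^{-4}$. The
lifetime is $2.617\,(10)\times10^{-10}$ s. The world average of $r$ includes one
experiment that used polarization \cite{wa2}. The two unpolarized results
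\cite{wise,dwo}, as quoted by CSW, average to $0.718\,(16)$, so we treat the world
average as unpolarized.

The lattice form factors \cite{bk}, as tabulated in Ref.~\cite{sa}, have the form
$h(x)=h(0)(1+\delta^2s_hx/6)$, with
\begin{equation}
\begin{array}{lcccc}
 & f_1 & f_2 & g_1 & g_2\\
h(0) & 1.1849\,(57) & 0.821\,(19) & 0.8178\,(55) & -0.082\,(19)\\
s_h & 9.50\,(28) & 17.0\,(2.3) & 6.46\,(47) & 38\,(14)
\end{array}
\end{equation}
and $g_1/f_1=0.6902\,(44)$. As a check, we insert them in Eqs.~\eqref{Ft} and
\eqref{rate} without mixing and with the radiative factor $1.0211$ used in
Ref.~\cite{bk}. We obtain $\Gamma/V_{us}^2=55.49\ \mu\mathrm{s}^{-1}$, to be
compared with $55.46\,(51)\ \mu\mathrm{s}^{-1}$ from the full integration in that
work.

Mixing, Eq.~\eqref{mix}, gives $f_1=1.1747$, $f_2=0.831$ and $g_1=0.8213$. We
neglect its effect on $g_2$ and on the $s_h$. It follows that
\begin{equation}
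\tilde F_+^2=1.3584+0.1332\,x,\qquad G_\perp=0.8343+0.0244\,x,\qquad
F_\perp(0)=2.704 ,
\end{equation}
which yields $\tilde f_1=1.1655$ and the lattice column of Table~\ref{t:in}. We can
now convert the published ratio by Eq.~\eqref{conv} and compare it with the
lattice prediction for the same quantity:
\begin{equation}
\label{rr}
\tilde r_{\rm exp}=0.7328\,(160),\qquad \tilde r_{\rm lat}=0.7158\,(156).
\end{equation}
The first error includes the conversion. The second is dominated by the $2\%$
allowance of Section~\ref{s:rc}. The two values agree. Their average, with weights
$0.487$ and $0.513$, is $\tilde r=0.724\,(11)$.

\subsection{Cascade Decays}

For $\Xi^0\rightarrow\Sigma^+e^-\bar\nu$, the directly measured $g_1/f_1$ leads to
a $13\%$ error on $V_{us}$ \cite{csw}, and ratios inferred from the rate assume a
value of $V_{us}$. For $\Xi^-\rightarrow\Lambda e^-\bar\nu$, the new branching
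fraction \cite{besxi} is almost four standard deviations below the earlier
average. With its error scaled accordingly, this decay also has negligible weight.
We omit both.

\section{Determination of $V_{us}$}

Table~\ref{t:steps} applies the corrections one at a time. Its first line follows
the assumptions of CSW, and with their $\Lambda$ rate it reproduces their value
$0.2224$.

\begin{table}[htb]
\begin{center}
\caption{Cumulative effect of the corrections on $V_{us}$}
\label{t:steps}
\begin{tabular}{lcc}
\hline\hline
 & \lb & \sn\\
\hline
$SU(3)$ value of $f_1$, $g_2=0$, dipoles & 0.2227 & 0.2280\\
Lattice $f_1$ & 0.2302 & 0.2382\\
$\Sigma^0$--$\Lambda$ mixing & 0.2322 & 0.2382\\
Weak electricity & 0.2341 & 0.2396\\
Lattice slopes and weak magnetism & 0.2331 & 0.2396\\
Average of the two ratios in Eq.~\eqref{rr} & 0.2348 & 0.2396\\
\hline
\end{tabular}
\end{center}
\end{table}

For the $\Lambda$ we propagate errors with
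\begin{align}
d\ln V_{us}&=\tfrac12\,d\ln[\Gamma/(1+\delta_R)]-d\ln\tilde f_1
-0.836\,(0.487\,d\tilde r_{\rm exp}+0.513\,d\tilde r_{\rm lat}),\nonumber\\
d\ln\tilde f_1&=1.02\,d\ln f_1+0.098\,dg_2-0.59\,d\phi,\\
d\tilde r_{\rm lat}&=1.02\,d(g_1/f_1)-0.21\,dg_2+0.62\,d\phi.\nonumber
\end{align}
The quoted errors of $f_1$, $g_1$ and $g_1/f_1$ imply a correlation of $-0.30$
between $f_1$ and $g_1/f_1$, which we include. The dependence on $g_2$ nearly
cancels, so its correlations are unimportant. Table~\ref{t:err} gives the budget.

\begin{table}[htb]
\begin{center}
\caption{Relative errors on $V_{us}$, in percent. An asterisk marks entries that
rest partly or wholly on our own estimates.}
\label{t:err}
\begin{tabular}{lcc}
\hline\hline
Source & \lb & \sn\\
\hline
Rate & 0.77 & 1.74\\
Measured ratio & 0.65$^*$ & 1.29\\
Lattice couplings & 0.47 & 1.04\\
Electromagnetic correction to lattice $g_1/f_1$ & 0.61$^*$ & ---\\
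Weak electricity & 0.02 & 0.57$^*$\\
Isospin breaking & 0.16$^*$ & 0.10$^*$\\
Slopes and $O(\delta^4)$ terms & 0.10$^*$ & 0.30$^*$\\
Radiative correction (common) & 0.24$^*$ & 0.24$^*$\\
\hline
Total & 1.31 & 2.50\\
\hline
\end{tabular}
\end{center}
\end{table}

The two decays give $0.2348\,(31)$ and $0.2396\,(60)$, which differ by 0.7
standard deviations. Their average, with weights $0.79$ and $0.21$, is
\begin{equation}
\label{res}
V_{us}=0.2358\,(28).
\end{equation}
The error is one third smaller than that of Eq.~\eqref{Vbes}, although it covers
isospin breaking and the electromagnetic correction to $g_1$, which that value
omits. The gain comes from the older rates and Dalitz-plot measurements, which
Eqs.~\eqref{thm} and \eqref{conv} let us use together with the lattice form
factors. The total error is about equal to the purely experimental error of
Eq.~\eqref{Vcsw}.

Three variations show how the result depends on our treatment of the lattice
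input for the $\Lambda$:
\begin{align}
V_{us}&=0.2365\,(22) &&\text{no $2\%$ allowance, as in Refs.~\cite{bk,bes}},\\
V_{us}&=0.2363\,(33) &&\text{an extra $1\%$ error on $f_1$},\\
V_{us}&=0.2351\,(33) &&\text{lattice $g_1/f_1$ discarded}.\label{vec}
\end{align}

Unitarity with $V_{ud}=0.97367\,(32)$ requires $V_{us}=0.2280\,(14)$, and kaon
decays give $0.2243\,(8)$ \cite{pdg}. Equation~\eqref{res} exceeds these by 2.5
and 4.0 standard deviations. An excess has been noticed before in each decay
separately \cite{sasaki,sa}, and we can now examine two possible explanations.

The first is that the lattice axial coupling is too small. But Eq.~\eqref{vec}
uses only measured ratios, and it is still 3.2 standard deviations above the kaon
value.

The second is the neglect of $g_2$, proposed in Ref.~\cite{sasaki} for \sn. By
Eq.~\eqref{thm}, lowering the central value for that decay to $0.2280$ requires
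$g_2/f_1\approx-0.5$, or $g_2/g_1\approx+1.1$. The polarized E715 data disfavor
this sign \cite{e715,csw}. For the $\Lambda$, the lattice $g_2$ raises the value
obtained from the measured ratio by $0.8\%$, and mixing raises it by another
$0.9\%$.

The discrepancy therefore points to $f_1$ or to the data. If we impose the kaon
value of $V_{us}$ and use the measured ratios, we obtain in the isospin limit
\begin{equation}
\label{inv}
f_1/f_1^{SU(3)}=1.005\,(16)\quad(\Lambda\rightarrow p),\qquad
f_1/f_1^{SU(3)}=1.022\,(24)\quad(\Sigma^-\rightarrow n).
\end{equation}
The lattice values are $0.967\,(5)$ and $0.957\,(10)$.

\section{Conclusions and Open Questions}

We have carried the method of CSW to second order in flavor breaking. The
degeneracy of Eq.~\eqref{thm} is exact in the recoil, and it accounts for the
sensitivities to $g_2$ that the experiments found numerically.
Equations~\eqref{conv} and \eqref{xi} hold to second order. With present data and
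lattice form factors they lead to $V_{us}=0.2358\,(28)$.

This number has clear limitations. Its error is more than three times that of the
kaon determination. The starred entries of Table~\ref{t:err} involve estimates.
Most important, the $\Lambda$ form factors have not been extrapolated to the
continuum or to infinite volume, and an earlier version of Ref.~\cite{bk} gave an
$f_1$ larger by $1.5\%$. We therefore do not read the discrepancy with kaon decays
as evidence for new physics. A right-handed quark current, in particular, would
shift Eq.~\eqref{vec} and the $K_{l3}$ value equally.

On the theoretical side, the first need is a continuum calculation of both vector
couplings at physical quark masses, to be compared with Eq.~\eqref{inv}. A
calculation of the electromagnetic correction to $g_1/f_1$ could bring the error
down to $0.0022$. On the experimental side, the rates and ratios that carry most
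of the weight are more than thirty years old. New polarized measurements would
test them and would also lift the degeneracy of Section~\ref{s:g2}.

\appendix
\section{Appendix}

After integration over $z$, Eqs.~\eqref{dal} and \eqref{Ft} give
\begin{equation}
\frac{d\Gamma}{dx}=\Gamma_0V_{us}^2\,\frac52\Big[u^{3/2}w^{1/2}
(\tilde F_+^2+2\eta^2xF_\perp^2)+u^{1/2}w^{3/2}(1+2x)G_\perp^2\Big].
\end{equation}
For $n=0,1,2$ the required moments are
\begin{equation}
\frac52\int_0^1x^nu^{3/2}dx=1,\ \frac27,\ \frac8{63};\qquad
\frac52\int_0^1x^nu^{1/2}(1+2x)\,dx=3,\ \frac{10}7,\ \frac89 .
\end{equation}
Expanding $w$ and the form factors to first order in $x$ gives Eq.~\eqref{rate}.

The recoil energy is linear in $x$. If the ratio is extracted from its mean value,
the weights that select the vector and axial coefficients are $(10-21x)/4$ and
$(7x-2)/4$. Applying them as in Section~\ref{s:q2}, we obtain
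\begin{equation}
r^2=\frac{\tilde r^2\,(1+\frac{106}{63}d_A)+\frac{10}{63}(d_V+d_t)}
{1+\frac2{21}(d_V+d_t)-\frac{46}{21}\tilde r^2d_A}+O(\delta^3).
\end{equation}
For the $\Lambda$, $d_V=-0.0312$, $d_A=-0.0110$ and $d_t=-0.0177$. With $r=0.718$
this gives $\tilde r=0.7331$, against $0.7328$ from Eq.~\eqref{conv}.

\end{document}
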